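\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dm}{\partial M}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\DD}{\mathcal{D}}

\begin{document}

\title[A short proof of the APS-Callias index theorem]{A short proof of the Callias index theorem with Atiyah-Patodi-Singer boundary conditions}
\author{Claude}
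\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Shi's formula for the index of a Callias-type operator with APS boundary condition on a complete odd-dimensional manifold with compact boundary. The proof consists of one integration by parts, a comparison of boundary conditions, and a parity argument for the $\eta$-invariant. It uses neither the APS index theorem nor the Callias index theorem, and needs no product structure near the boundary.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Callias \cite{Callias} discovered that the index of a Dirac operator with a suitable skew-adjoint potential on an odd-dimensional Euclidean space can be read off from a large sphere. On a complete manifold without boundary the sphere is replaced by a closed hypersurface $N$, outside of which the potential dominates; see Anghel \cite{Anghel}, R{\aa}de \cite{Raade} and Bunke \cite{Bunke}. Shi \cite[Theorem 4.1]{Shi} allowed the manifold to have a compact boundary, with the boundary condition of Atiyah, Patodi and Singer (APS). His formula contains two indexes on $N$ and the $\eta$-invariant of a boundary operator that involves the potential.

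The proof in \cite{Shi} first deforms the metric, the connection and the potential near $N$. It then attaches a cylindrical end by the relative index theorem, and removes the end by the splitting theorem and a Weitzenb\"ock estimate for a large potential. Finally it applies the APS index theorem \cite{APS} to the remaining compact manifold and computes an $\eta$-invariant on $N$.

In this paper we obtain the formula from a single observation (Proposition \ref{P:empty}). If the potential dominates everywhere, then for a suitable choice of boundary operator the APS index is minus the dimension of one chiral part of its kernel. This applies to the exterior of $N$ as it stands. It also applies to the compact interior, where the potential may be replaced by $+1$ or by $-1$. Adding up gives the formula for a boundary operator with symmetric spectrum. A variation argument on the boundary then gives it for every boundary operator.

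Thus the geometry is never deformed, and the relative index theorem, the Weitzenb\"ock formula, the APS index theorem and the $\eta$-invariant on $N$ all drop out. From the theory of boundary value problems, on which \cite{Shi} also relies, we use the Fredholm property and a formula that compares two boundary conditions. The only use of heat kernels is the fact that a heat trace on a closed even-dimensional manifold expands in integer powers of $t$. The classical Callias theorem is proved along the way.

The individual devices have precedents. The use of cutting and of local boundary conditions in Callias' theorem is due to R{\aa}de \cite{Raade}. Vanishing under a chiral boundary condition, followed by a change of boundary condition, is the mechanism behind the cobordism theorem in \cite[Chapter 21]{BW} and \cite[Theorem 1.22]{BB}, and behind Freed's theorem \cite[Theorem B]{Freed}. The count of intersections in Proposition \ref{P:empty} appears in the extension of Freed's theorem by Braverman and Shi \cite[Section 4]{BrShi}. For spin Dirac operators with product structure, the compact formula \eqref{E:L} is contained in \cite{APS}; see also \cite{Zadeh}. The variation of $\eta$ and its vanishing by parity come from \cite{APS3,Gilkey}, and the dependence of the APS index on the boundary operator is studied in \cite{DZ}. Our contribution is to combine these devices into a direct proof of Shi's theorem.

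Section \ref{S:setting} fixes notation and Section \ref{S:prelim} lists the results that we quote. The theorem is stated in Section \ref{S:Callias} and proved in Section \ref{S:proof}.

\section{Manifolds with compact boundary}\label{S:setting}

\subsection{Setting}

Throughout, $M$ is a complete Riemannian manifold whose boundary $\dm$ is compact and possibly empty. We fix a Hermitian Clifford module $E$ over $M$, so that $c(\xi)^*=-c(\xi)$ and $c(\xi)^2=-|\xi|^2$, and a formally self-adjoint first-order operator $D$ on $E$ with principal symbol $c$. All data are smooth. Inner products are linear in the first variable, and $(\cdot,\cdot)$, $(\cdot,\cdot)_{\dm}$ are the $L^2$-products on $M$ and $\dm$.

Let $\tau$ be the inward unit normal and put $\nu:=ic(\tau)$. This is a self-adjoint involution of $E|_{\dm}$. For compactly supported $H^1$-sections $u,v$, Green's formula reads
\begin{equation}\label{E:green}
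(Du,v)\;=\;(u,Dv)+i(\nu u,v)_{\dm}.
\end{equation}

\subsection{Adapted operators}\label{SS:adapted}

An \emph{adapted operator} is a formally self-adjoint first-order differential operator $T$ on $E|_{\dm}$ with principal symbol $c(\tau)^{-1}c(\xi)$, $\xi\in T^*\dm$. Such operators exist, and any two differ by a self-adjoint bundle map. For $I\subset\RR$ we write $H_I(T)$ for the closed subspace of $H^{1/2}(\dm,E)$ spanned by the eigensections of $T$ with eigenvalues in $I$. The \emph{APS boundary condition} of $T$ is
\[
B(T)\;:=\;H_{(-\infty,0)}(T).
\]

A \emph{chirality} is a self-adjoint involution $\chi$ of the bundle $E|_{\dm}$ that anticommutes with the symbol of $T$. An example is $\nu$. If $\chi$ is a chirality, then $\frac12(T-\chi T\chi)$ is an adapted operator that anticommutes with $\chi$.

\section{Preliminary results}\label{S:prelim}

\subsection{Elliptic boundary conditions}

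Let $\DD$ be the sum of $D$ and a bundle map. We use \emph{elliptic boundary conditions} $B\subset H^{1/2}(\dm,E)$ in the sense of B\"ar and Ballmann \cite[Definition 1.10]{BB}. This notion depends neither on the bundle map nor on a choice of adapted operator. Only the following examples \cite[Examples 1.16]{BB} are needed, together with their direct sums over boundary components:
\begin{itemize}
\item the spaces $H_{(-\infty,a)}(T)$, for $T$ adapted and $a\in\RR$;
\item the spaces $\{f:\chi f=f\}$, for $\chi$ a chirality;
\item the transmission condition $\{(f,f)\}$ on the two copies of a closed two-sided hypersurface along which a manifold has been cut.
\end{itemize}
We denote by $\DD_B$ the operator $\DD$ with domain
\[
\{u\in H^1_{\loc}(M,E):\ u,\DD u\in L^2(M,E),\ u|_{\dm}\in B\},
\]
and by $B^\perp$ the $L^2$-orthogonal complement of $B$ in $H^{1/2}(\dm,E)$. One calls $\DD$ \emph{invertible at infinity} if an estimate $\|u\|\le C\|\DD u\|$ holds for all smooth $u$ with compact support outside some fixed compact set.

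\begin{theorem}[B\"ar and Ballmann]\label{T:BB}
Suppose that $\DD$ and $\DD^*$ are invertible at infinity and that $B$ is elliptic. Then $\DD_B$ is Fredholm, and its adjoint is $\DD^*$ with the elliptic boundary condition $c(\tau)B^\perp$. For every adapted operator $T$ and every $a\in\RR$,
\begin{equation}\label{E:compare}
\ind\DD_B-\ind\DD_{H_{(-\infty,a)}(T)}
\;=\;\dim\big(B\cap H_{[a,\infty)}(T)\big)-\dim\big(B^\perp\cap H_{(-\infty,a)}(T)\big).
\end{equation}
\end{theorem}

This is \cite[Theorems 1.12 and 1.18, Addendum 1.13]{BB}. There $B$ is written as $W_+\oplus\operatorname{graph}(g)$ and $B^\perp$ as $W_-\oplus\operatorname{graph}(-g^*)$, where $g$ maps from the spectral subspace of $T$ for $(-\infty,a)$ to the one for $[a,\infty)$. The finite-dimensional spaces $W_\pm$ are precisely the two intersections in \eqref{E:compare}. The formula holds in every dimension, and is proved by scaling $g$ to zero.

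\subsection{Families of boundary operators}

Let $A$ be adapted, let $V$ be a self-adjoint bundle map over $\dm$, and set $T_r:=A+rV$ for $r\in\RR$. We recall two standard facts.

First, $T_r$ has an orthonormal basis of eigensections $\varphi_j(r)$, with eigenvalues $\lambda_j(r)$, all real-analytic in $r$ \cite[Theorem VII.3.9]{Kato}. Differentiating the eigenvalue equation gives
\begin{equation}\label{E:kato}
\lambda_j'=(V\varphi_j,\varphi_j)_{\dm},\qquad\text{so that}\quad|\lambda_j'|\le\|V\|.
\end{equation}
Second, $T_r^2$ is a smooth family of generalized Laplacians on the closed manifold $\dm$. With $m=\dim\dm$ we therefore have
\begin{equation}\label{E:heat}
\Tr\big(Ve^{-tT_r^2}\big)\;\sim\;t^{-m/2}\sum_{k\ge0}b_k(r)\,t^k\qquad(t\to0),
\end{equation}
with continuous coefficients and locally uniformly in $r$ \cite[Theorem 2.30 and Section 2.7]{BGV}. The values of the $b_k$ will play no role.

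\section{Callias-type operators with APS boundary conditions}\label{S:Callias}

\subsection{Callias-type operators}

Let $\Phi$ be a self-adjoint bundle map of $E$.

\begin{definition}\label{D:Callias}
The operator $\DD:=D+i\Phi$ is of \emph{Callias type} if $[D,\Phi]$ is a bundle map and there are a compact set $K\subset M$ and a constant $\kappa>0$ such that
\[
\Phi^2(x)-\big|[D,\Phi](x)\big|\;\ge\;\kappa\qquad\text{for }x\in M\setminus K.
\]
Here $|\cdot|$ is the operator norm on $E_x$. We call $K$ an \emph{essential support} of $\DD$.
\end{definition}

The first condition says that $\Phi$ commutes with Clifford multiplication. Both conditions are unchanged under $\Phi\mapsto-\Phi$, which turns $\DD$ into $\DD^*$.

\begin{lemma}\label{L:energy}
If $\DD$ is of Callias type, then every compactly supported $H^1$-section $u$ satisfies
\begin{equation}\label{E:energy}
\|\DD u\|^2\;=\;\|Du\|^2+\big((\Phi^2+i[D,\Phi])u,u\big)+(\nu\Phi u,u)_{\dm}.
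\end{equation}
In particular, $\DD$ and $\DD^*$ are invertible at infinity.
\end{lemma}

\begin{proof}
The cross terms in $\|Du+i\Phi u\|^2$ are $i(\Phi u,Du)-i(\Phi Du,u)$. By \eqref{E:green}, $(\Phi u,Du)=(D\Phi u,u)-i(\nu\Phi u,u)_{\dm}$, and \eqref{E:energy} follows. If $u$ is supported outside $K\cup\dm$, the right-hand side is at least $\kappa\|u\|^2$. The same holds with $-\Phi$ in place of $\Phi$.
\end{proof}

Hence Theorem \ref{T:BB} applies to all Callias-type operators.

\subsection{The index theorem}

Outside $K$ the involution $S:=\Phi|\Phi|^{-1}$, where now $|\Phi|=(\Phi^2)^{1/2}$, is smooth and commutes with Clifford multiplication. Its eigenbundles $E_\pm$ are the positive and negative subbundles of $\Phi$.

Let $L\subset M$ be a compact domain with $\partial L=\dm\sqcup N$, where $N$ is a closed hypersurface and $K\subset L\setminus N$. Let $\tau_N$ be the unit normal of $N$ that points into $L$. We grade $E_\pm|_N$ by $\nu_N:=ic(\tau_N)$. Let $\partial_\pm$ be Dirac operators on $E_\pm|_N$, by which we mean formally self-adjoint first-order operators with symbol $c(\tau_N)^{-1}c(\xi)$ that anticommute with $\nu_N$. They exist by Subsection \ref{SS:adapted}. We write $\partial_\pm^+$ and $\partial_\pm^-$ for their restrictions to the sections with $\nu_N=+1$ and $\nu_N=-1$. The integers $\ind\partial_\pm^+$ depend only on the symbols, so they agree with those in \cite{Shi}.

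For an adapted operator $T$ on $\dm$, put
\[
\eta(s;T):=\sum_{\lambda\ne0}\sign(\lambda)|\lambda|^{-s},\qquad
\tilde\eta(T):=\tfrac12\big(\dim\ker T+\eta(0;T)\big).
\]
The sum runs over the eigenvalues of $T$ with multiplicity. It converges for large $\re s$, and $\eta(0;T)$ is defined by meromorphic continuation.

\begin{theorem}\label{T:main}
Let $\DD=D+i\Phi$ be a Callias-type operator on a complete odd-dimensional manifold $M$ with compact boundary. For every adapted operator $\AAA$ on $\dm$,
\begin{equation}\label{E:main}
\ind\DD_{B(\AAA)}\;=\;\tfrac12\big(\ind\partial_+^+-\ind\partial_-^+\big)-\tilde\eta(\AAA).
\end{equation}
\end{theorem}

\begin{remark}
In \cite[Theorem 4.1]{Shi} it is assumed that $D=c(\tau)(\partial_t+A)$ near $\dm$, with $\Phi$ independent of $t$, and the boundary operator is $\AAA=A-ic(\tau)\Phi$. This operator is adapted, so Theorem \ref{T:main} contains that result. As there, neither $\Phi|_{\dm}$ nor $\AAA$ has to be invertible.
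\end{remark}

\section{Proof of Theorem \ref{T:main}}\label{S:proof}

We first treat operators with empty essential support. Cutting along $N$ then yields \eqref{E:main} for adapted operators that anticommute with $\nu$. Last, we vary the adapted operator.

\subsection{Operators with empty essential support}

\begin{proposition}\label{P:empty}
Suppose that Definition \ref{D:Callias} holds with $K=\emptyset$. If $T$ is an adapted operator that anticommutes with $\nu S$, then
\[
\ind\DD_{B(T)}\;=\;-\dim\{f\in\ker T:\ \nu Sf=f\}.
\]
\end{proposition}

\begin{proof}
Since $S$ commutes with Clifford multiplication, $\chi:=\nu S$ is a chirality. Let $B:=\{f:\chi f=f\}$, so that $B^\perp=\{f:\chi f=-f\}$.

For $f\in B$ we have $\nu\Phi f=|\Phi|f$. So the boundary term in \eqref{E:energy} is nonnegative, and $\|\DD u\|^2\ge\kappa\|u\|^2$ for all compactly supported $u$ in the domain of $\DD_B$. By completeness there are compactly supported Lipschitz functions $0\le\rho_k\le1$ with $\rho_k\to1$ pointwise and $|d\rho_k|\le1/k$. If $u\in\ker\DD_B$, then $\rho_ku$ also satisfies the local condition $B$, whence
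\[
\sqrt\kappa\,\|\rho_ku\|\;\le\;\|\DD(\rho_ku)\|\;=\;\|c(d\rho_k)u\|\;\le\;\|u\|/k .
\]
Thus $u=0$. The adjoint of $\DD_B$ is $D-i\Phi$ with the condition $c(\tau)B^\perp=B^\perp$. This is the same problem for the potential $-\Phi$, so its kernel vanishes too. Hence $\ind\DD_B=0$.

Now $\chi$ maps $H_I(T)$ onto $H_{-I}(T)$. Therefore, if $f\in H_I(T)$ and $\chi f=\pm f$, then $f\in H_{I\cap(-I)}(T)$. It follows that
\[
B\cap H_{[0,\infty)}(T)=\{f\in\ker T:\chi f=f\},\qquad B^\perp\cap H_{(-\infty,0)}(T)=0,
\]
and \eqref{E:compare} with $a=0$ gives the assertion.
\end{proof}

\subsection{Cutting along $N$}

\begin{proposition}\label{P:symmetric}
If $A$ is an adapted operator on $\dm$ that anticommutes with $\nu$, then
\[
\ind\DD_{B(A)}\;=\;\tfrac12\big(\ind\partial_+^+-\ind\partial_-^+\big)-\tfrac12\dim\ker A.
\]
\end{proposition}

\begin{proof}
Put $\partial_N:=\partial_+\oplus\partial_-$. It commutes with $S$ and anticommutes with $\nu_N$. Write $k_\pm^+:=\dim\ker\partial_\pm^+$ and $k_\pm^-:=\dim\ker\partial_\pm^-$, so that $\ind\partial_\pm^+=k_\pm^+-k_\pm^-$. Let $X$ be the closure of $M\setminus L$, and let $\DD^L,\DD^X$ be the restrictions of $\DD$ to $L$ and $X$. Then $A\oplus\partial_N$ is adapted on $\partial L$, and $-\partial_N$ is adapted on $\partial X=N$.

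\emph{The cut.} The operator $\DD_{B(A)}$ is the same as the operator on $L\sqcup X$ with the boundary condition $B:=B(A)\oplus\{(f,f)\}$. Here $B^\perp=H_{[0,\infty)}(A)\oplus\{(f,-f)\}$. Apply \eqref{E:compare} with $T=A\oplus\partial_N\oplus(-\partial_N)$ and $a=0$. The first intersection consists of the pairs $(f,f)$ with $f\in\ker\partial_N$, and the second is zero. Hence
\begin{equation}\label{E:cut}
\ind\DD_{B(A)}\;=\;\ind\DD^L_{B(A\oplus\partial_N)}+\ind\DD^X_{B(-\partial_N)}+\dim\ker\partial_N .
\end{equation}

\emph{The exterior.} The operator $\DD^X$ has empty essential support, and the inward normal of $X$ is $-\tau_N$. By Proposition \ref{P:empty},
\begin{equation}\label{E:X}
\ind\DD^X_{B(-\partial_N)}\;=\;-\dim\{f\in\ker\partial_N:\ \nu_NSf=-f\}\;=\;-k_+^--k_-^+ .
\end{equation}

\emph{The interior.} Since $L$ is compact, the domain of $\DD^L_{B(A\oplus\partial_N)}$ lies in $H^1(L,E)$, and bundle maps are relatively compact by Rellich's theorem. So we may replace $\Phi$ by either of the constants $\pm1$ without changing the index. The operators $D\pm i$ have empty essential support, with $S=\pm1$. Extending $\nu$ by $\nu_N$ on $N$, we get from Proposition \ref{P:empty}
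\begin{equation}\label{E:twosigns}
\ind\DD^L_{B(A\oplus\partial_N)}\;=\;-\dim\{f\in\ker(A\oplus\partial_N):\ \nu f=\pm f\}
\end{equation}
for both signs. The average of these two equalities is
\begin{equation}\label{E:L}
\ind\DD^L_{B(A\oplus\partial_N)}\;=\;-\tfrac12\dim\ker A-\tfrac12\dim\ker\partial_N .
\end{equation}

Substitute \eqref{E:X} and \eqref{E:L} into \eqref{E:cut}. Since $\dim\ker\partial_N=k_+^++k_+^-+k_-^++k_-^-$, we obtain
\[
\ind\DD_{B(A)}\;=\;\tfrac12(k_+^+-k_+^-)-\tfrac12(k_-^+-k_-^-)-\tfrac12\dim\ker A.\qedhere
\]
\end{proof}

\begin{remark}
If $\dm=\emptyset$, the two cases of \eqref{E:twosigns} give $\ind\partial_+^++\ind\partial_-^+=0$. So Proposition \ref{P:symmetric} already proves the classical Callias formula $\ind\DD=\ind\partial_+^+$.
\end{remark}

\subsection{Changing the adapted operator}

Let $\AAA$ be any adapted operator, and put $A:=\frac12(\AAA-\nu\AAA\nu)$. Then $A$ is adapted and anticommutes with $\nu$. Its spectrum is symmetric, so $\eta(s;A)\equiv0$ and $\tilde\eta(A)=\frac12\dim\ker A$. Thus Proposition \ref{P:symmetric} is formula \eqref{E:main} for $A$. Set $V:=\AAA-A$ and $T_r:=A+rV$. It remains to prove the following lemma, which is the only place where the parity of the dimension is used.

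\begin{lemma}\label{L:eta}
If $m=\dim\dm$ is even, then $\ind\DD_{B(T_r)}+\tilde\eta(T_r)$ is independent of $r$.
\end{lemma}

\begin{proof}
It suffices to prove constancy near a given $r_0$. Choose $a,\delta>0$ such that $\pm a$ have distance at least $\delta$ from the spectrum of $T_{r_0}$. Let $r$ range over a compact interval around $r_0$ on which $|r-r_0|\,\|V\|<\delta$. By \eqref{E:kato} no eigenvalue $\lambda_j(r)$ reaches $\pm a$, so the finite set $J:=\{j:|\lambda_j(r)|<a\}$ does not depend on $r$. Put
\[
B_r:=H_{(-\infty,a)}(T_r),\qquad
\eta_J(s;r):=\sum_{j\notin J}\sign(\lambda_j(r))\,|\lambda_j(r)|^{-s},
\]
and let $n(r)$ be the number of $j$ with $0\le\lambda_j(r)<a$. By \eqref{E:compare} and the definition of $\tilde\eta$,
\[
\ind\DD_{B(T_r)}=\ind\DD_{B_r}-n(r),\qquad
\tilde\eta(T_r)=\tfrac12\eta_J(0;r)+n(r)-\tfrac12|J| .
\]
The terms $n(r)$ cancel in the sum. We show that $\ind\DD_{B_r}$ and $\eta_J(0;r)$ are constant.

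Let $f\in B_r\cap H_{[a,\infty)}(T_{r_0})$. Using the pairing of $H^{-1/2}$ with $H^{1/2}$, we have
\[
\big((T_r-a)f,f\big)_{\dm}\le0,\qquad\big((T_{r_0}-a)f,f\big)_{\dm}\ge\delta\|f\|^2 .
\]
Since $\|T_r-T_{r_0}\|<\delta$, this forces $f=0$. The same argument with the signs reversed gives $B_r^\perp\cap H_{(-\infty,a)}(T_{r_0})=0$. By \eqref{E:compare}, $\ind\DD_{B_r}=\ind\DD_{B_{r_0}}$.

For large $\re s$, Weyl's law and \eqref{E:kato} allow us to differentiate $\eta_J$ term by term:
\begin{equation}\label{E:variation}
\frac{d}{dr}\eta_J(s;r)
=-s\sum_{j\notin J}(V\varphi_j,\varphi_j)_{\dm}\,|\lambda_j|^{-s-1}
=\frac{-s}{\Gamma\big(\frac{s+1}2\big)}\int_0^\infty t^{\frac{s-1}2}\,\theta_r(t)\,dt,
\end{equation}
where
\[
\theta_r(t):=\sum_{j\notin J}(V\varphi_j,\varphi_j)_{\dm}\,e^{-t\lambda_j^2}.
\]
As $t\to\infty$, $\theta_r(t)$ decays exponentially, because $|\lambda_j|>a$ for $j\notin J$. It differs from $\Tr(Ve^{-tT_r^2})$ by finitely many bounded terms. Since $m$ is even, \eqref{E:heat} gives
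\[
\theta_r(t)=\sum_{k=1}^{m/2}b_{m/2-k}(r)\,t^{-k}+O(1)\qquad(t\to0).
\]
Both estimates are uniform in $r$. So the integral in \eqref{E:variation} equals
\[
\sum_{k=1}^{m/2}\frac{2\,b_{m/2-k}(r)}{s+1-2k}
\]
plus a function that is holomorphic for $\re s>-1$, locally uniformly in $s$ and uniformly in $r$. Its poles there lie at odd integers, so there is none at $s=0$. Now integrate \eqref{E:variation} from $r_0$ to $r$. The difference $\eta_J(s;r)-\eta_J(s;r_0)$ continues meromorphically to $\re s>-1$, and because of the factor $s$ it vanishes at $s=0$.

Starting from $\eta(s;T_0)\equiv0$, this shows that every $\eta(s;T_r)$ is regular at $s=0$, so that the values used above are defined. It also shows that $\eta_J(0;r)=\eta_J(0;r_0)$.
\end{proof}

Since $T_0=A$ and $T_1=\AAA$, Lemma \ref{L:eta} and Proposition \ref{P:symmetric} give
\[
\ind\DD_{B(\AAA)}+\tilde\eta(\AAA)\;=\;\ind\DD_{B(A)}+\tfrac12\dim\ker A\;=\;\tfrac12\big(\ind\partial_+^+-\ind\partial_-^+\big).
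\]
This proves Theorem \ref{T:main}.\qed

\end{document}
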